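\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\shfF}{\mathscr{F}}
\newcommand{\opk}{\mathrm{op}K}
\newcommand{\kK}{\widehat{K}}
\newcommand{\aA}{\widehat{A}}
\newcommand{\opkK}{\mathrm{op}\widehat{K}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tor}{\mathit{Tor}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\res}{res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{cor*}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[A short proof of operational Riemann-Roch]{A short proof of equivariant Grothendieck-Riemann-Roch in operational $K$-theory}
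\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Anderson, Gonzales, and Payne that identifies the completed rational operational $K$-theory and Chow theory of schemes with a torus action, including its Riemann-Roch formula and its compatibility with subtori. The fact that operational classes commute with one another takes the place of Kimura sequences, Kan extensions, and equivariant resolution of singularities. The argument works over any perfect field.
\end{abstract}

\maketitle

\section{Introduction}

A Riemann-Roch theorem compares coherent sheaves with algebraic cycles. For a possibly singular scheme $X$, the comparison is an isomorphism $\tau\colon K_\circ(X)_\QQ\to A_*(X)_\QQ$ that respects proper pushforward \cite{bfm,fg}. Pullback is respected only up to a Todd class. For a local complete intersection (lci) morphism $f$ of quasi-projective schemes, with virtual tangent bundle $T_f$, Verdier's formula reads
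\[
 \tau(f^!\alpha)=\td(T_f)\cdot f^!\tau(\alpha).
\]

The bivariant theories of Fulton and MacPherson \cite{fm} place this formula and Grothendieck's in a single statement. Such a theory has a group for every morphism, with operations of product, pushforward, and pullback. A \emph{Grothendieck transformation} is a homomorphism of theories preserving these operations. A \emph{canonical orientation} for a class of morphisms consists of elements $[f]$ with $[f]\cdot[g]=[gf]$ and $[\id]=1$. In an \emph{operational} theory, the elements are families of maps between homology groups that commute with proper pushforward, flat pullback, and the Gysin maps of regular embeddings.

Let $T$ be a split torus. Anderson and Payne \cite{ap} introduced the operational theory $\opk_T^\circ$ built from Grothendieck groups of equivariant coherent sheaves. Following \cite[\S2.4]{agp}, we write $\opkK_T^\circ(X\to Y)_\QQ$ for the operational theory built from the completed rational Grothendieck groups, and $\aA_T^*(X\to Y)_\QQ$ for its Chow counterpart. The definitions are recalled in \S\ref{s.background}.

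\subsection*{Grothendieck-Verdier-Riemann-Roch}
Our purpose is to give a simpler proof of the following result. In characteristic zero, it is due to Anderson, Gonzales, and Payne \cite[Theorem~1.1]{agp}.

\begin{theorem}\label{t.main}
For separated $T$-schemes of finite type over a perfect field, the following hold.
\begin{enumerate}
\item[(a)] One has Grothendieck transformations
\[
 \opk_T^\circ(X\to Y)\to\opkK_T^\circ(X\to Y)_\QQ\xrightarrow{\ch}\aA_T^*(X\to Y)_\QQ,
\]
and $\ch$ is bijective for every $X\to Y$.
\item[(b)] Refined Gysin maps give canonical orientations $[f]_K$ and $[f]_A$ for equivariant lci morphisms $f$, and
\[
 \ch([f]_K)=\td(T_f)\cdot[f]_A.
\]
\item[(c)] Both transformations commute with restriction to any subtorus $T'\subseteq T$.
\end{enumerate}
\end{theorem}

For a proper lci morphism $f$, put $f_!(c)=f_*(c\cdot[f])$. Parts (a) and (b) immediately give a formula of Grothendieck's type.

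\begin{cor*}
If $f\colon X\to Y$ is proper and lci, and $c\in\opk_T^\circ(X\xrightarrow{\id}X)$, then $\ch(f_!c)=f_!(\ch(c)\cdot\td(T_f))$.
\end{cor*}

\subsection*{The role of commutativity}
As in \cite{agp}, the transformation is $\ch(c)=\tau c\tau^{-1}$. One must show that conjugation by $\tau$ and by $\tau^{-1}$ preserves the axioms for an operational class. Flat pullback is the obstacle, since a general flat morphism has no virtual tangent bundle.

In \cite{agp}, smooth morphisms and regular embeddings are handled by a calculation with Todd classes, which takes a refined form of Verdier's formula as input. Flat pullback and the passage to completions are handled by describing operational theories as Kan extensions from smooth schemes. That description, like the construction of the restriction maps, is an induction using equivariant resolution of singularities and the Kimura exact sequences. In $K$-theory, those sequences rest on an equivariant version of Gillet's descent theorem, proved with the higher $K$-theory of simplicial schemes \cite{gillet,ap}.

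We use one property instead. Any two operators that commute with proper pushforward and lci pullback also commute with each other (Proposition~\ref{p.commute}). The operational classes therefore form a maximal commuting family, and it suffices to know that $\tau[f]_K\tau^{-1}$ is operational for lci morphisms $f$. This is the refined Verdier formula, which we prove in \S\ref{s.verdier} from the classical non-equivariant theorem. Both statements are identities between operators that already exist, so they can be tested on smooth varieties, and no class has to be glued from a cover. This is also why alterations suffice here, while \cite[\S2.4]{agp} leaves open whether they yield the required Kimura sequence.

\begin{remark}
Several ingredients have earlier sources. Commutativity of operational Chow cohomology in characteristic zero is \cite[Example~17.4.4]{fulton}, and our proof of Proposition~\ref{p.commute} is a variant of the Poincar\'e duality argument in \cite[\S17.4]{fulton}. Haution \cite[\S6]{haution} uses detection by regular schemes to prove commutativity of bivariant Chow classes, and to show that compatibility with flat pullback is automatic, in degrees at most two and in characteristic zero. The equivariant map $\tau$ is that of Edidin and Graham \cite{eg-rr}, and we follow their construction. Combining the excess intersection formula with the Borel-Serre identity, as we do in \S\ref{s.verdier}, is a standard step in Riemann-Roch arguments. Our contribution is to obtain all of Theorem~\ref{t.main} from these ingredients by means of maximal commutativity. The separate theorems of \cite{agp} on Adams operations and localization are not treated here.
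\end{remark}

\section{Background on operational theories}\label{s.background}

Schemes are separated and of finite type over a perfect field, varieties are integral, and $T=\mathbb{G}_m^r$. Morphisms of $T$-schemes are equivariant. Given $X\to Y$ and $Y'\to Y$, we write $X'=X\times_YY'$. Pullbacks of vector bundles are omitted from the notation.

\subsection{Gysin maps}\label{ss.gysin}
As in \cite[\S6.6]{fulton}, a morphism $f$ is \emph{lci} if $f=pi$, with $i$ a regular embedding and $p$ smooth; here both are equivariant. Its virtual tangent bundle is $T_f=T_p-N_i$. Any morphism between smooth $T$-schemes is lci, since it factors through its graph.

A flat or lci morphism $f\colon X\to Y$ has a refined Gysin map $f^!$, from the homology of $Y'$ to that of $X'$, for every $Y'\to Y$. For equivariant Chow groups $A^T_*$, where flat maps are assumed as usual to have a relative dimension, see \cite{fulton,eg-eit}. For the Grothendieck groups $K^T_\circ$ of equivariant coherent sheaves, it is
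\[
 f^![\shfF]=\sum_j(-1)^j[\tor_j^Y(\OO_X,\shfF)],
\]
as in \cite[\S3]{ap}. Write $1_V$ for the fundamental class, $[V]$ or $[\OO_V]$, of a smooth variety $V$. Both theories have the following properties.
\begin{enumerate}
\item[(G1)] If $f$, $g$, and $gf$ are lci, then $f^!g^!=(gf)^!$. Also $\id^!=\id$.
\item[(G2)] Gysin maps commute with proper pushforward and with each other.
\item[(G3)] If $g\colon W\to V$ is a morphism of smooth varieties, then $g^!1_V=1_W$.
\end{enumerate}
For Chow groups these are in \cite[\S1.7 and Chapter~6]{fulton}. In $K$-theory, (G3) is clear, and (G1) follows by taking Euler characteristics in
\[
 E^2_{pq}=\tor_p^Y\bigl(\OO_X,\tor_q^Z(\OO_Y,\shfF)\bigr)\ \Longrightarrow\ \tor^Z_{p+q}(\OO_X,\shfF),
\]
where $g\colon Y\to Z$ and only finitely many terms are nonzero. On affine charts, this is the change-of-rings spectral sequence \cite[Theorem~5.6.6]{weibel}. It is natural and commutes with flat base change, so it glues and is equivariant, just as the Tor sheaves do in \cite[\S3.2]{ap}. Property (G2) for flat morphisms and regular embeddings is \cite[Lemmas~3.1 and~3.2]{ap}, and the lci case follows from (G1).

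\subsection{Completions}
Let $I$ be the augmentation ideal of the representation ring $R(T)$. The letter $H$ will stand for either of the theories
\[
 \kK^T_\circ(X)_\QQ=\varprojlim_n K^T_\circ(X)_\QQ/I^nK^T_\circ(X)_\QQ,
 \qquad
 \aA^T_*(X)_\QQ=\prod_iA^T_i(X)_\QQ.
\]
As in \cite{eg-rr}, we tensor with $\QQ$ before completing. Pushforwards and Gysin maps extend to $H$, by $R(T)$-linearity or by homogeneity, and (G1)--(G3) persist.

Call a $T$-scheme $Z$ \emph{free} if it is a $T$-torsor over a scheme $Z/T$. Such torsors are Zariski locally trivial, so any $T$-scheme mapping to a free one is free. For free $Z$, completion has no effect, and $H(Z)$ is $K_\circ(Z/T)_\QQ$ or $A_*(Z/T)_\QQ$, compatibly with pushforward and Gysin maps \cite{eg-eit,eg-rr}.

Let $U_n=(\mathbb{A}^n\smallsetminus0)^r$, on which $T$ acts freely by scaling the factors, and let $\pi_n\colon X\times U_n\to X$ be the projection. The maps $\pi_n^!$ give an isomorphism
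\begin{equation}\label{e.limit}
 H(X)\cong\varprojlim_nH(X\times U_n),
\end{equation}
with transition maps the Gysin maps of the linear embeddings $U_n\subset U_{n+1}$. Indeed, homotopy invariance and the localization sequence show that, before completion, $\pi_n^!$ is the quotient by the $n$th powers of the $r$ standard generators of the augmentation ideal. For Chow groups, the resulting completion is the product over all degrees. See \cite[Theorem~2.1 and Proposition~2.1]{eg-rr}.

\subsection{Operators and operational classes}\label{ss.operators}
An \emph{operator} over $X\to Y$ is a family of additive maps $c\colon H(Y')\to H(X')$, one for each $Y'\to Y$, that commutes with proper pushforward. Operators form a bivariant theory. The product is composition. Pullback along $Y_1\to Y$ restricts the family to schemes over $Y_1$. Pushforward along a proper $Y$-morphism $p\colon X\to X_1$ is given by $(p_*c)(\alpha)=p_*(c(\alpha))$. The Gysin maps of a flat or lci morphism $h$ form an operator $[h]$.

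Operators $c$ over $X\to Y$ and $d$ over $Z\to W$ \emph{commute} if, for every $T$-scheme $S$ with maps to $Y$ and $W$, the two composites
\[
 cd,\ dc\colon H(S)\to H(X\times_YS\times_WZ)
\]
agree. The operators commuting with a fixed operator $d$ are closed under linear combinations, products, and pullback. They are also closed under pushforward, because $d$ commutes with proper pushforward.

An \emph{operational class} is an operator that commutes with $[h]$ whenever $h$ is flat or a regular embedding. For the two choices of $H$, these classes form the bivariant theories $\opkK_T^\circ(X\to Y)_\QQ$ and $\aA_T^*(X\to Y)_\QQ$. The same definition, with $K^T_\circ$ in place of $H$, gives $\opk_T^\circ(X\to Y)$. By (G2), each $[h]$ is operational. In Chow theory, so are Chern classes, and hence Todd classes \cite[Theorem~3.2 and Proposition~6.3]{fulton}.

\subsection{The classical Riemann-Roch theorem}
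For schemes without a group action, there are isomorphisms $\tau\colon K_\circ(X)_\QQ\to A_*(X)_\QQ$ with the following properties \cite[Theorem~18.3, Corollaries~18.3.1 and~18.3.2]{fulton}.
\begin{enumerate}
\item[(R1)] They commute with proper pushforward.
\item[(R2)] For a vector bundle $E$, one has $\tau(E\cdot\alpha)=\ch(E)\cdot\tau(\alpha)$.
\item[(R3)] If $D$ is regularly embedded in a smooth scheme $V$ with normal bundle $N$, then $\tau[\OO_D]=\td(N)^{-1}\td(T_V)\cdot[D]$. This includes the case $D=V$.
\end{enumerate}
We assume no other Riemann-Roch theorem.

\section{Commutativity of operational classes}

We start with a spanning set for the non-equivariant groups.

\begin{lemma}\label{l.span}
Let $B$ be a closed subscheme of a scheme $S$. Then $K_\circ(S)_\QQ$ and $A_*(S)_\QQ$ are spanned by classes $p_*1_V$, where $V$ is a smooth variety, $p\colon V\to S$ is proper, and $p^{-1}B$ is either $V$ or an effective Cartier divisor, possibly empty.
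\end{lemma}

\begin{proof}
Both groups are spanned by the classes of subvarieties $Z\subseteq S$. Blow up $Z$ along $Z\cap B$, unless $Z\subseteq B$. By de Jong's theorem \cite[Theorem~4.1]{dejong}, the resulting variety receives a proper, surjective, generically finite morphism from a smooth variety $V$. The composite $p\colon V\to S$ has the required form. Modulo classes of subvarieties of smaller dimension, $p_*1_V$ is a positive multiple of the class of $Z$. The lemma follows by induction on $\dim Z$.
\end{proof}

If $Z$ is a free $T$-scheme, we may apply the lemma to $Z/T$ and pull back the torsor. Thus $H(Z)$ is spanned by classes $p_*1_V$, with $V$ a smooth free $T$-variety and $p\colon V\to Z$ proper.

Call an operator \emph{admissible} if it commutes with $[h]$ for every lci morphism $h$. Operational classes are admissible, by (G1).

\begin{lemma}\label{l.detect}
Let $c$ be an admissible operator over $X\to Y$. If $c(1_V)=0$ for every morphism $V\to Y$ from a smooth free $T$-variety, then $c=0$.
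\end{lemma}

\begin{proof}
Since $c(p_*1_V)=p_*c(1_V)$, the operator vanishes on $H(Y')$ whenever $Y'$ is free. For arbitrary $Y'$ and $\alpha\in H(Y')$, we then have $\pi_n^!c(\alpha)=c(\pi_n^!\alpha)=0$ for all $n$. Hence $c(\alpha)=0$ by \eqref{e.limit}.
\end{proof}

\begin{proposition}\label{p.commute}
Any two admissible operators commute. In particular, every admissible operator is an operational class.
\end{proposition}

\begin{proof}
Let $c$ and $d$ be admissible, and pull them back to a common base. Their commutator is admissible, so by Lemma~\ref{l.detect} we may assume that this base is a smooth free $T$-variety $V$.

Say $c$ is an operator over $f\colon X\to V$. Then $X$ is free, so there is a finite expression
\[
 c(1_V)=\sum_ia_i\,p_{i*}1_{W_i},
\]
with $a_i\in\QQ$, each $W_i$ a smooth variety, and each $p_i\colon W_i\to X$ proper. The morphisms $fp_i\colon W_i\to V$ are lci, so we can form the operator
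\[
 c'=\sum_ia_i\,p_{i*}[fp_i].
\]
It is admissible by (G2), and $c'(1_V)=c(1_V)$ by (G3). For any morphism $g\colon W\to V$ from a smooth variety,
\[
 (c-c')(1_W)=(c-c')(g^!1_V)=g^!(c-c')(1_V)=0.
\]
Therefore $c=c'$, by Lemma~\ref{l.detect}. Since $d$ commutes with each $[fp_i]$, it commutes with $c$.

For the last assertion, take $d=[h]$ with $h$ flat, which is admissible by (G2).
\end{proof}

\section{Refined Verdier-Riemann-Roch}\label{s.verdier}

For a free $T$-scheme $Z$, let $\tau_0\colon\kK^T_\circ(Z)_\QQ\to\aA^T_*(Z)_\QQ$ be the classical Riemann-Roch isomorphism of $Z/T$.

\begin{proposition}\label{p.verdier}
The maps $\tau_0$ extend uniquely to isomorphisms
\[
 \tau\colon\kK^T_\circ(X)_\QQ\to\aA^T_*(X)_\QQ,
\]
for all $T$-schemes $X$, that commute with proper pushforward and satisfy
\begin{equation}\label{e.verdier}
 \tau(f^!\alpha)=\td(T_f)\cdot f^!\tau(\alpha)
\end{equation}
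for every lci morphism $f\colon X\to Y$, every $Y'\to Y$, and every $\alpha\in\kK^T_\circ(Y')_\QQ$.
\end{proposition}

\begin{proof}
We first prove \eqref{e.verdier} when $T$ is trivial. By (G1) and multiplicativity of the Todd class, we may assume $f$ is smooth or a regular embedding. Both sides commute with proper pushforward in $Y'$. By Lemma~\ref{l.span}, we may therefore assume that $Y'=V$ is a smooth variety and $\alpha=[\OO_V]$.

If $f$ is smooth, then $X'$ is smooth and $\td(T_{X'})=\td(T_f)\td(T_V)$. The formula follows from (R3), applied to $X'$ and to $V$.

Suppose $f$ is a regular embedding with normal bundle $N$. Taking $B=X'$ in Lemma~\ref{l.span}, we may also assume that $D=X\times_YV$ is either $V$ or a Cartier divisor in $V$. Let $N'$ be its normal bundle, and let $e$ be the rank of the excess bundle $E=N/N'$ on $D$. The excess intersection formulas \cite[Theorem~6.3]{fulton}, \cite[\S3]{thomason} state that
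\[
 f^![V]=c_e(E)\cdot[D]
 \qquad\text{and}\qquad
 f^![\OO_V]=\sum_j(-1)^j[\Lambda^jE^\vee].
\]
(For the second, the Koszul complex of $X$ pulls back locally, after a change of basis, to that of $(0,\dots,0)$ or of $(t,0,\dots,0)$, with $t$ an equation for $D$. So the Tor algebra is the exterior algebra on $\tor_1=E^\vee$.) By the Borel-Serre identity \cite[Example~3.2.5]{fulton}, the alternating sum has Chern character $c_e(E)\td(E)^{-1}$. Now (R2) and (R3) give
\begin{align*}
 \tau(f^![\OO_V])&=c_e(E)\,\td(E)^{-1}\td(N')^{-1}\td(T_V)\cdot[D]\\
 &=\td(N)^{-1}\td(T_V)\cdot f^![V]\\
 &=\td(T_f)\cdot f^!\tau[\OO_V].
\end{align*}

Now let $T$ be arbitrary. Passing to quotients, we see that $\tau_0$ satisfies \eqref{e.verdier} whenever $Y$ is free. Any extension $\tau$ must satisfy \eqref{e.verdier} for $\pi_n$, that is,
\begin{equation}\label{e.tau}
 \pi_n^!\tau(\alpha)=\td(T_{U_n})^{-1}\cdot\tau_0(\pi_n^!\alpha).
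\end{equation}
By \eqref{e.limit}, this proves uniqueness.

For existence, apply the free case of \eqref{e.verdier} to $X\times U_n\subset X\times U_{n+1}$, whose virtual tangent bundle is $T_{U_n}-T_{U_{n+1}}$. It shows that the isomorphisms $\td(T_{U_n})^{-1}\tau_0$ commute with the transition maps in \eqref{e.limit}. Their limit is an isomorphism $\tau$ satisfying \eqref{e.tau}, and it commutes with proper pushforward by (R1) and the projection formula. When $X$ is free, the free case applied to $\pi_n$ shows that $\tau=\tau_0$. Finally, the free case applied to $f\times\id_{U_n}$ shows that the two sides of \eqref{e.verdier} have the same image under every $\pi_n^!$, so they are equal.
\end{proof}

\section{The operational Riemann-Roch isomorphism}

\begin{proof}[Proof of Theorem~\ref{t.main}]
Let $c\in\opk_T^\circ(X\to Y)$. If $s$ is the inclusion of the origin in the one-dimensional representation of weight $\lambda$, then $s^!s_*$ acts on every $K^T_\circ(Y')$ as multiplication by $1-\mathrm{e}^{-\lambda}$. Since $c$ commutes with $s_*$ and $s^!$, it is $R(T)$-linear. It therefore extends to the completed rational groups. Tensoring and completion are functors on $R(T)$-modules, so the extension is operational, and products, pushforwards, and pullbacks are preserved. This is the first transformation.

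For any operator $c$ on $\kK^T_\circ(-)_\QQ$, put
\[
 \ch(c)=\tau\,c\,\tau^{-1}.
\]
Because $\tau$ is an isomorphism commuting with proper pushforward, $\ch$ is an isomorphism between the bivariant theories of \emph{all} operators, and two operators commute if and only if their images do. The classes $[f]$ are canonical orientations by (G1), and \eqref{e.verdier} says precisely that
\[
 \ch([f]_K)=\td(T_f)\cdot[f]_A
\]
for every lci morphism $f$. This proves (b), and shows that $\ch([f]_K)$ is operational.

To finish (a), we show that $\ch^{-1}$ and $\ch$ preserve operational classes. Let $d$ be an operational Chow class. By Proposition~\ref{p.commute}, it commutes with $\ch([f]_K)$ for every lci morphism $f$. Hence $\ch^{-1}(d)$ commutes with every such $[f]_K$, and so it is operational, again by Proposition~\ref{p.commute}.

In particular, each $\ch^{-1}([f]_A)$ is operational, and we can exchange the two theories. An operational $K$-theory class $c$ commutes with each $\ch^{-1}([f]_A)$, so $\ch(c)$ commutes with each $[f]_A$ and is operational.

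Part (c) is Lemma~\ref{l.res} below.
\end{proof}

By (R2) and \eqref{e.tau}, the transformation $\ch$ sends multiplication by an equivariant vector bundle to multiplication by its Chern character.

\begin{remark}
The target of $\ch$ is the product of its graded pieces:
\[
 \aA_T^*(X\to Y)_\QQ=\prod_pA_T^p(X\to Y)_\QQ,
\]
where the $p$th factor consists of the operational classes for $A^T_*(-)_\QQ$ that lower dimension by $p$. Indeed, such a class extends degreewise to the completed groups. If $p<-\dim X$, it kills every $1_V$ for dimension reasons, so it is zero by Lemma~\ref{l.detect}. Every series $\sum_pc^p$ of such classes is thus a finite sum in each dimension, and defines an operational class. Conversely, the homogeneous components $c^p$ of an operational class $c$ are operational, since pushforwards and Gysin maps are homogeneous. Then $c$ and $\sum_pc^p$ agree on each $1_V$, so they are equal.
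\end{remark}

\begin{remark}
Whether forming an operational theory commutes with tensoring or with $I$-adic completion is a separate question, taken up by descent in \cite[\S2.4]{agp}. Our proof neither uses nor establishes such a comparison.
\end{remark}

\appendix
\section{Restriction to subtori}

Let $T'\subseteq T$ be a subtorus. For a $T'$-scheme $Z$, put $\Ind Z=T\times^{T'}Z$. After choosing a splitting $T=T''\times T'$, this is simply $T''\times Z$. So $\Ind$ preserves fiber squares, regular embeddings, and proper, flat, and smooth morphisms. Pullback along the trivial $T''$-torsor $\Ind Z\to Z$ gives the usual identifications
\[
 K^{T'}_\circ(Z)=K^T_\circ(\Ind Z)
 \qquad\text{and}\qquad
 A^{T'}_*(Z)=A^T_{*+\dim T''}(\Ind Z).
\]
They respect pushforwards, Gysin maps, and Chern classes. They also pass to completions, since the augmentation ideal of $R(T)$ maps onto that of $R(T')$.

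Let $c$ be a $T$-equivariant operational class over $X\to Y$, in any of the three theories. A $T'$-morphism $g\colon Y'\to Y$ extends to the $T$-morphism $\Ind Y'\to Y$ given by $[t,y]\mapsto t\,g(y)$, and $X\times_Y\Ind Y'=\Ind X'$. Using the identifications above, define
\[
 \res(c)_{Y'}=c_{\Ind Y'},
\]
where the subscript names the member of the family. This is an operator, and it commutes with $[h]$ because $c$ commutes with $[\Ind h]$. So $\res(c)$ is a $T'$-equivariant operational class.

Note that $\Ind Y\cong Y\times T/T'$, and the $T$-schemes over it are exactly those of the form $\Ind Y'$. Thus $\res$ is pullback along $Y\times T/T'\to Y$ followed by the induction isomorphism, which is the restriction map of \cite[Appendix~A]{agp}.

\begin{lemma}\label{l.res}
Both transformations in Theorem~\ref{t.main} commute with $\res$.
\end{lemma}

\begin{proof}
For the first, both composites act over $Y'$ by the completion of $c_{\Ind Y'}\otimes\QQ$.

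For the second, consider the $T$-equivariant maps $\tau_{\Ind Z}$ as $Z$ ranges over $T'$-schemes. They commute with proper pushforward. They satisfy \eqref{e.verdier}, because $T_{\Ind f}$ is the pullback of $T_f$. If $Z$ is free, then $\Ind Z$ is free with the same quotient, so $\tau_{\Ind Z}=\tau_0$. By the uniqueness in Proposition~\ref{p.verdier}, $\tau_{\Ind Z}$ is the $T'$-equivariant map $\tau_Z$. Hence $\res(\ch(c))$ and $\ch(\res(c))$ both act over $Y'$ by $\tau\,c_{\Ind Y'}\,\tau^{-1}$.
\end{proof}

\begin{thebibliography}{BFM}

\bibitem[AGP]{agp} D.~Anderson, R.~Gonzales, and S.~Payne, \emph{Equivariant Grothendieck-Riemann-Roch and localization in operational $K$-theory}, with an appendix by G.~Vezzosi, Algebra Number Theory \textbf{15} (2021), 341--385; arXiv:1907.00076.

\bibitem[AP]{ap} D.~Anderson and S.~Payne, \emph{Operational $K$-theory}, Doc. Math. \textbf{20} (2015), 357--399.

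\bibitem[BFM]{bfm} P.~Baum, W.~Fulton, and R.~MacPherson, \emph{Riemann-Roch for singular varieties}, Publ. Math. IH\'ES \textbf{45} (1975), 101--145.

\bibitem[dJ]{dejong} A.~J.~de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996), 51--93.

\bibitem[EG1]{eg-eit} D.~Edidin and W.~Graham, \emph{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998), 595--634.

\bibitem[EG2]{eg-rr} D.~Edidin and W.~Graham, \emph{Riemann-Roch for equivariant Chow groups}, Duke Math. J. \textbf{102} (2000), 567--594.

\bibitem[Fu]{fulton} W.~Fulton, \emph{Intersection Theory}, second edition, Springer, 1998.

\bibitem[FG]{fg} W.~Fulton and H.~Gillet, \emph{Riemann-Roch for general algebraic varieties}, Bull. Soc. Math. France \textbf{111} (1983), 287--300.

\bibitem[FM]{fm} W.~Fulton and R.~MacPherson, \emph{Categorical framework for the study of singular spaces}, Mem. Amer. Math. Soc. \textbf{31} (1981), no.~243.

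\bibitem[Gi]{gillet} H.~Gillet, \emph{Homological descent for the $K$-theory of coherent sheaves}, in Algebraic $K$-theory, Number Theory, Geometry and Analysis, Lecture Notes in Math. \textbf{1046}, Springer, 1984, 80--103.

\bibitem[Ha]{haution} O.~Haution, \emph{Detection by regular schemes in degree two}, Algebr. Geom. \textbf{2} (2015), 44--61; arXiv:1307.5628.

\bibitem[Th]{thomason} R.~W.~Thomason, \emph{Les $K$-groupes d'un sch\'ema \'eclat\'e et une formule d'intersection exc\'edentaire}, Invent. Math. \textbf{112} (1993), 195--215.

\bibitem[We]{weibel} C.~Weibel, \emph{An Introduction to Homological Algebra}, Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
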